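\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\step}[2]{\smallskip\noindent{\it Step} #1. #2}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title[Conic-connected manifolds as scrolls]{Conic-connected manifolds as scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

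\begin{abstract}
We give a short proof of the Ionescu--Russo classification of manifolds $X\subset\p^N$ in which two general points lie on a conic. If the Picard number is at least two, a dimension count shows that $X$ is partitioned into linear spaces. A second count identifies the base of this scroll with a projective space, and the list follows. The proof needs neither extremal rays nor rationally connected quotients, and it treats the three families with $b_2=2$ together.
\end{abstract}

\maketitle

\section*{Introduction}

Among rationally connected manifolds $X\subset\p^N$, the simplest after linear spaces are the {\it conic-connected} ones, which contain an irreducible conic through two general points. Ionescu and Russo classified them in \cite{IR}, a special class having been studied by Kachi and Sato \cite{KS}. Their result is Theorem~\ref{main} below. Either $X$ is a Fano manifold of high index whose Picard group is generated by the hyperplane class, or, in its linearly normal embedding, it is a quadratic Veronese variety, an inner projection of one, a Segre product of two projective spaces, or a hyperplane section of such a product. Our purpose is to give a simpler proof of the whole statement.

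The proof in \cite{IR} breaks a conic into two lines. It then branches according to which of the lines move in covering families, and according to the dimensions of the associated rationally connected quotients. It uses the cone and contraction theorems, the characterization of projective space in \cite{CMSB, Ke2}, a rationality criterion, and results on quasi-lines. Paterno \cite{Pa} extended the classification to ample polarizations, which we do not consider. We have consulted only the abstract of that thesis, so our comparisons are with \cite{IR}.

We also begin with a broken conic $l_1\cup l_2$, but no branching follows. For each $i$, consider the subvarieties all of whose curves are numerically proportional to $l_i$. If for both values of $i$ there were one of more than the expected dimension, the two could be enlarged so as to share a curve. Hence for one value there is none, and this already makes $X$ a scroll (Theorem~\ref{scroll}). The deformations of the other line project to a complete family of {\it smooth} rational curves on the base. Such a family is easy to handle directly, and the base turns out to be a projective space (Theorem~\ref{proj}). The bundle defining the scroll is then determined by its splitting on lines (Proposition~\ref{bundle}).

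Several ingredients have earlier sources. Lemma~\ref{pure} and the dimension counts are standard; see \cite[IV.3.13]{Ko} and \cite[Lemmas 4.1 and 5.4]{ACO}. The remark that two oversized fibres would share a curve occurs in one subcase of \cite{IR}. Projective bundles are recognized from linear families of minimal curves in \cite{Ar}, and minimal sections over rational curves are used in \cite[\S2]{BCDD}. The statement of Theorem~\ref{proj} is an easy case of those in \cite{CMSB, Ke2}, and the tangent map and its finiteness come from Kebekus \cite{Ke1}. Proposition~\ref{bundle} belongs to the classical theory of uniform bundles \cite{Sa, El, OSS}. Our contribution is to obtain the scroll first, before anything is known about the cone of curves, and to reach its base by a single count and a push-forward of divisors. Every numbered statement is proved in full.

The ground field is $\mathbb C$. Besides basic deformation theory and Kodaira vanishing, we use the following two results.
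\begin{itemize}
\item Zariski's Main Theorem: a bijective morphism from a reduced projective scheme to a manifold is an isomorphism.
\item The Kobayashi--Ochiai theorem \cite{KO}: if $M$ is an ample line bundle on a projective manifold $Z$, and $-K_Z$ is numerically equivalent to $jM$ with $j>\dim Z$, then $Z$ is a projective space.
\end{itemize}

\section{Criteria for scrolls and projective spaces}

Let $X\subset\p^N$ be a manifold of dimension $n$, with hyperplane class $H$ and Picard number $\rho(X)$. Numerical equivalence is denoted by $\equiv$, and $\p(\E)$ parametrizes rank one quotients of $\E$.

A {\it family of lines} is an irreducible component $V$ of the Hilbert scheme of lines in $X$. Let $U$ be the variety of pairs $(l,x)$ with $l\in V$ and $x\in l$, and let $\ev:U\to X$ be the projection. The family is {\it covering} if $\ev$ is onto. The lines of $V$ through $x$ sweep out a cone $C(x)$, which has dimension $\dim\ev^{-1}(x)+1$ when it is not empty. Put $d=-K_X\cdot l-1$ for $l\in V$. Deformation theory \cite[I.2]{Ko} gives $\dim V\geq\chi(N_{l|X})=n+d-2$, so that $\dim U\geq n+d-1$. As $X$ is smooth, for each irreducible closed $Y\subset X$ we get
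\begin{equation}\label{dim}
\dim U'\geq \dim Y+d-1\quad\text{for every component $U'$ of $\ev^{-1}(Y)$.}
\end{equation}

\begin{Definition}
Let $\gamma$ be a curve in $X$. A closed subset of $X$ is {\it $\gamma$-pure} if every irreducible curve in it is numerically proportional to $\gamma$.
\end{Definition}

Points are $\gamma$-pure for every $\gamma$. Two lines $l_1\not\equiv l_2$ are not proportional, since they have the same degree. So an $l_1$-pure set and an $l_2$-pure set have finite intersection.

\begin{Lemma}\label{pure}
Let $Y\subset X$ be $\gamma$-pure, and let $W$ be a closed subset of the Hilbert scheme of lines, or of conics, in $X$. If each member of $W$ is $\gamma$-pure and meets $Y$, then the union of the members is $\gamma$-pure.
\end{Lemma}

\begin{proof}
Let $\Gamma$ be an irreducible curve in the union which lies in no single member. It is covered by the members of some irreducible curve $T\subset W$.

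Suppose that the general member of $T$ is smooth. Resolving the total space, we get a smooth projective surface $S$, fibred over a curve with general fibre $\p^1$, and a morphism $u:S\to X$. This morphism sends each fibre into a member of $W$, and its image contains $\Gamma$. The set $u^{-1}(Y)$ contains an irreducible curve $\Sigma$ not lying in a fibre. Since $S$ is a blow-up of a ruled surface, $N_1(S)$ is spanned by $\Sigma$ and the components of the fibres. All these are sent by $u_*$ to multiples of $\gamma$, so $\Gamma$ is proportional to $\gamma$. In particular, the lemma holds for lines.

If the members of $T$ are singular conics, each point of $\Gamma$ is joined to $Y$ by a chain of at most two lines proportional to $\gamma$. We conclude by applying the case of lines twice.
\end{proof}

\begin{Theorem}\label{scroll}
Let $l_1\not\equiv l_2$ be lines in $X$, one of which belongs to a covering family. Put $d_i=-K_X\cdot l_i-1$, and assume that $d_1+d_2\geq n-1$. Then, after possibly exchanging the indices, there are a projective manifold $Z$ and a vector bundle $\E$ on $Z$, of rank $d_1+1\geq2$, such that
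\[(X,H)\simeq(\p(\E),\O_{\p(\E)}(1)).\]
The lines in the fibres are numerically equivalent to $l_1$.
\end{Theorem}

\begin{proof}
\step{I}{For some $i$, every $l_i$-pure set has dimension at most $d_i$.}

Suppose not, and choose irreducible $l_i$-pure sets $P_i$ with $\dim P_i\geq d_i+1$, for $i=1,2$. Say that $l_1$ belongs to the covering family $V$.

We claim that every point of $X$ lies on a line of $V$ meeting $P_2$. By \eqref{dim}, a component $U'$ of $\ev^{-1}(P_2)$ has dimension at least $d_1+d_2\geq n-1$. So the triples $(l,p,y)$ with $(l,p)\in U'$ and $y\in l$ form an irreducible projective variety of dimension at least $n$. The general triple has $y\notin P_2$, because $P_2$ contains no line of $V$. Such a point $y$ occurs in only finitely many triples: the cone $C(y)$ is $l_1$-pure by Lemma~\ref{pure}, so $C(y)\cap P_2$ is finite, and $l=\langle y,p\rangle$. Hence the projection to $y$ is generically finite onto its image, and this image is $X$. The claim follows.

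In particular, $P_1$ is covered by the lines of $V$ which meet both $P_1$ and $P_2$. The lines in one irreducible component of this closed family sweep out an irreducible set $P\supset P_1$. This set meets $P_2$, and it is $l_1$-pure by Lemma~\ref{pure}. But
\[\dim(P\cap P_2)\geq(d_1+1)+(d_2+1)-n\geq1,\]
a contradiction.

\step{II}{The cones are linear spaces.}

Renumber so that Step I holds for $i=1$. Put $c=d_1$; then $c\geq1$, as $l_1$ is itself $l_1$-pure. Let $V$ now be any family containing $l_1$. Its cones are $l_1$-pure, so the fibres of $\ev$ have dimension at most $c-1$. Since $\dim U\geq n+c-1$, the family is covering. By \eqref{dim}, every component of every cone has dimension exactly $c$.

Let $Y$ be a component of $C(x)$, and let $U'$ be any component of $\ev^{-1}(Y)$. By \eqref{dim} we have $\dim U'\geq2c-1$, so $U'$ maps onto $Y$. The lines occurring in $U'$ therefore sweep out an irreducible set containing $Y$. This set is $l_1$-pure by Lemma~\ref{pure}, so it equals $Y$. Thus $C(y)\subset Y$ for all $y\in Y$, and $C(y)=Y$ by dimension. Any two points of $Y$ are now joined by a line of $V$ lying in $Y$. Hence $C(x)=Y$ is a linear $\p^c$, all of whose lines belong to $V$.

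\step{III}{The bundle.}

Let $Z$ be the reduced closed subscheme of the Grassmannian formed by the $c$-planes all of whose lines belong to $V$. Exactly one of them, namely $C(x)$, passes through a given $x\in X$. So the universal $c$-plane $\p(\E)$ over $Z$ maps bijectively, hence isomorphically, onto $X$. Finally, $Z$ is smooth because $X$ is locally the product of $Z$ and $\p^c$.
\end{proof}

The next criterion will be applied to the base of the scroll.

\begin{Theorem}\label{proj}
Let $Z$ be a projective manifold of dimension $r$, let $z\in Z$, and let $W\subset\Hilb(Z)$ be an irreducible projective variety with $\dim W\geq r-1$. Assume that every $w\in W$ represents a smooth rational curve $C_w$ through $z$, and that $-K_Z\cdot C_w\geq r+1$. Then $Z\simeq\p^r$, and the $C_w$ are lines.
\end{Theorem}

\begin{proof}
We may assume that $r\geq2$.

\step{I}{The tangent map.}

Let $\F\subset W\times Z$ be the universal curve. It is a $\p^1$-bundle $\pi:\F\to W$, with section $\Sigma=W\times\{z\}$. Let $\sigma:Z'\to Z$ be the blow-up of $z$, with exceptional divisor $E\simeq\p^{r-1}$. The scheme-theoretic preimage of $z$ in $\F$ is the Cartier divisor $\Sigma$. Hence $\F\to Z$ lifts to a morphism $\psi:\F\to Z'$ with $\psi^*E=\Sigma$. Its restriction to $\Sigma$ is a morphism $\tau:W\to E$.

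Take $L\in\Pic(Z)$ and put $e=L\cdot C_w$. The bundle $\psi^*(\sigma^*L-eE)$ is trivial on the fibres of $\pi$, so it comes from $W$. Restricting it to $\Sigma$, we find
\begin{equation}\label{key}
\psi^*(\sigma^*L-eE)\simeq\pi^*\tau^*\O_E(e).
\end{equation}
Suppose that $\tau$ contracts a curve $T$, and take $L$ ample. On the surface $\pi^{-1}(T)$ we have $\psi^*\sigma^*L\sim e\Sigma$. As $\psi^*\sigma^*L$ is trivial on $\Sigma$, its square on this surface is zero. This is impossible, since the curves $C_w$ with $w\in T$ sweep out a surface.

So $\tau$ is finite and surjective, and $\dim W=r-1$. The irreducible set $\psi(\F)$ strictly contains $E$, so $\psi$ is surjective, of some finite degree $\delta$. Taking $e=0$ in \eqref{key}, we see that $L\cdot C_w=0$ implies $L\equiv0$. Thus $\rho(Z)=1$.

\step{II}{If two strict transforms $C'_v,C'_w\subset Z'$ meet, then $\tau(v)=\tau(w)$.}

Let $\Theta\subset E$ be any hyperplane through $\tau(v)$, and consider the effective divisor $D=\psi_*\pi^*\tau^*\Theta$. Each component $W'$ of $\tau^{-1}(\Theta)$ maps onto $\Theta$. So $\psi(\pi^{-1}(W'))$ strictly contains $\Theta$, and is a divisor. Consequently, the support of $D$ is the union of the curves $C'_t$ with $\tau(t)\in\Theta$. It contains $C'_v$, and it meets $E$ exactly in $\Theta$.

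Pushing \eqref{key} forward, with $L$ ample, gives $eD\sim\delta(\sigma^*L-eE)$. Hence $D\cdot C'_w=0$. Since $D$ meets $C'_w$, it contains it, and so $\tau(w)\in\Theta$. As $\Theta$ was arbitrary, $\tau(w)=\tau(v)$.

\step{III}{A line bundle of degree one.}

By Step II, the image of $(\psi,\tau\pi):\F\to Z'\times E$ projects bijectively onto $Z'$. It is therefore the graph of a morphism $g:Z'\to E$, which contracts the curves $C'_w$ and is the identity on $E$. The second property gives $g^*\O_E(1)=\sigma^*M-E$ for some $M\in\Pic(Z)$, and the first gives $M\cdot C_w=1$. As $\rho(Z)=1$, the bundle $M$ is ample and $-K_Z\equiv(-K_Z\cdot C_w)M$. By the Kobayashi--Ochiai theorem, $Z\simeq\p^r$. The $C_w$ are lines because $M\cdot C_w=1$.
\end{proof}

It remains to describe the vector bundles that will arise.

\begin{Proposition}[cf.\ \cite{Sa, El}]\label{bundle}
Let $k\in\{0,1\}$, and let $\G$ be a vector bundle on $\p^r$ whose restriction to every line is $\O(k)\oplus\O^{\oplus c}$. Then either $\G\simeq\O(k)\oplus\O^{\oplus c}$, or $k=1$, $r\geq2$ and there is an exact sequence
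\begin{equation}\label{euler}
0\to\O(-1)\to\O^{\oplus (c+2)}\to\G\to0.
\end{equation}
\end{Proposition}

\begin{proof}
Assume that $r\geq2$. Let $\mathbb G$ be the Grassmannian of lines in $\p^r$, and let $p,q$ be the projections of the incidence variety onto $\p^r$ and $\mathbb G$. On each line, $\G(-1)$ has $h^0=k$ and $h^1=0$. Hence $\mathcal N=q_*p^*\G(-1)$ is locally free of rank $k$, its formation commutes with base change, and
\[H^i(\p^r,\G(-1))=H^i(\mathbb G,\mathcal N)\quad\text{for all }i.\]
Line bundles on $\mathbb G$ have no $H^1$, by Kodaira vanishing. So $H^1(\G(-1))=0$, and sections of $\G$ extend from hyperplanes. By induction they extend from lines, and $\G$ is globally generated. If $k=0$, its determinant is trivial, so $\G$ is trivial.

Let $k=1$, and write $\mathcal N=\O_{\mathbb G}(t)$. If $t\geq0$, then $\G(-1)$ has a non-zero section. This section has no zeros, since otherwise it would vanish along all the lines through a point. So $\O(1)$ is a subbundle of $\G$. The quotient is trivial by the case $k=0$, and the extension splits since $H^1(\O(1))=0$.

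If $t<0$, the displayed formula shows that $\G(-1)$ has no sections on any linear subspace of dimension at least two. Thus restriction to a line is bijective on $H^0(\G)$, and $h^0(\G)=c+2$. The kernel of $H^0(\G)\otimes\O\to\G$ is a line bundle of degree $-1$, which gives \eqref{euler}.
\end{proof}

\section{The classification}

\begin{Definition}[\cite{IR}]
We call an irreducible non-degenerate manifold $X\subset\p^N$ a {\it CC-manifold} if a general pair of its points lies on an irreducible conic of $X$.
\end{Definition}

Re-embedding by $|H|$ preserves this property, so it is enough to treat linearly normal manifolds.

\begin{Theorem}[Ionescu--Russo]\label{main}
A linearly normal CC-manifold $X\subset\p^N$ of dimension $n$ is either a Fano manifold with $\Pic(X)=\Z H$ and index at least $\frac{n+1}2$, or, up to a projectivity, a member of the following list.
\begin{enumerate}
\item[(i)] The Veronese variety $\nu_2(\p^n)$, with $N=\frac{n(n+3)}2$.
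\item[(ii)] The blow-up of $\p^n$ along a linear $\p^s$, where $0\leq s\leq n-2$, embedded by the quadrics containing $\p^s$, with $N=\frac{n(n+3)}2-\binom{s+2}2$. This is the image of $\nu_2(\p^n)$ under projection from $\langle\nu_2(\p^s)\rangle$. It is also the tautologically embedded scroll $\p(\O(2)\oplus\O(1)^{\oplus(n-r)})$ over $\p^r$, where $r=n-s-1$.
\item[(iii)] A hyperplane section of the Segre variety $\p^a\times\p^b$, where $a,b\geq2$ and $a+b=n+1$, with $N=ab+a+b-1$.
\item[(iv)] The Segre variety $\p^a\times\p^b$, where $a,b\geq1$ and $a+b=n$, with $N=ab+a+b$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor}
Every CC-manifold is a Fano manifold with $b_2\leq2$, and those with $b_2=2$ are rational.
\end{Corollary}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
Choose an irreducible component $\mathcal C$ of the Hilbert scheme of conics in $X$ whose smooth members join general pairs of points. By properness, any two points of $X$ lie on a member of $\mathcal C$. For a general $Q\in\mathcal C$, the bundle $T_X|_Q$ is ample \cite[II.3.10]{Ko}. It contains $T_Q\simeq\O_{\p^1}(2)$, so
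\begin{equation}\label{KX}
-K_X\cdot Q\geq n+1.
\end{equation}

\step{I}{Picard number one.}

If $\rho(X)=1$, then $X$ is Fano by \eqref{KX}, so $\Pic(X)=\Z M$ with $M$ ample. Since $H\cdot Q=2$, either $H=M$, or $H=2M$ and $M\cdot Q=1$. In the first case, \eqref{KX} says that the index is at least $\frac{n+1}2$. In the second case it says that the index is at least $n+1$, and the Kobayashi--Ochiai theorem gives (i). From now on, $\rho(X)\geq2$.

\step{II}{$X$ is a scroll.}

There are finitely many families of lines. Choose a point $x$ outside the loci of those which are not covering. The members of $\mathcal C$ through $x$ cover $X$, and $X$ is not $Q$-pure. By Lemma~\ref{pure}, one of these members is not $Q$-pure. It must be a pair of lines $l_1\not\equiv l_2$, with $l_1+l_2\equiv Q$. One of the two lines contains $x$, so it belongs to a covering family. Moreover $d_1+d_2\geq n-1$, by \eqref{KX}.

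Theorem~\ref{scroll} now gives, after renumbering, a bundle $f:X=\p(\E)\to Z$ which contracts $l_1$ and whose fibres are linear spaces of dimension $c=d_1\geq1$. The vector bundle $\E$ is ample, because $H$ is. Put $r=\dim Z=n-c$. Then $r\geq1$, as $l_2$ is not contracted, and
\begin{equation}\label{d2}
d_2\geq r-1.
\end{equation}

\step{III}{The base is $\p^r$.}

Let $V$ be a family of lines containing $l_2$; it need not be covering. A line $l\in V$ lies in no fibre of $f$. The fibres being linear, $l$ meets each of them in at most one reduced point. Hence $f$ maps $l$ isomorphically onto a smooth rational curve $C\equiv f_*Q$. The bundle $f^*T_Z|_Q$ is ample, as a quotient of $T_X|_Q$, and it receives a non-zero map from $T_Q$. Therefore
\begin{equation}\label{KZ}
-K_Z\cdot C\geq r+1.
\end{equation}

Write $\E|_C=\bigoplus_{j=0}^c\O(1+e_j)$, with $e_j\geq0$. The sum $k=\sum e_j$ does not depend on $l$. From $K_X=-(c+1)H+f^*(K_Z+\det\E)$ we get
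\begin{equation}\label{k}
d_2+1=-K_X\cdot l=-K_Z\cdot C-k.
\end{equation}
The lines of $X$ lying over $C$ correspond to the quotients $\E|_C\to\O(1)$. They form a projective space of dimension $h-1$, where
\[h=\dim\Hom(\E|_C,\O(1))=\#\{j: e_j=0\}.\]

Fix $z\in f(l_2)$, and let $U'$ be a component of $\ev^{-1}(f^{-1}(z))$. By \eqref{dim}, $\dim U'\geq c+d_2-1$. The assignment $l\mapsto f(l)$ defines a morphism $U'\to\Hilb(Z)$. Its image $W$ is a projective family of smooth rational curves through $z$. Since $l$ meets $f^{-1}(z)$ only once, the fibres of this morphism have dimension at most $h-1$. There are two possibilities.
\begin{itemize}
\item If $k>0$, then $h\leq c$, so $\dim W\geq d_2\geq r-1$ by \eqref{d2}.
\item If $k=0$, then $h=c+1$, so $\dim W\geq d_2-1\geq r-1$ by \eqref{KZ} and \eqref{k}.
\end{itemize}
By Theorem~\ref{proj}, $Z\simeq\p^r$ and the curves $C$ are lines. Now \eqref{k} and \eqref{d2} give $k=r-d_2\leq1$.

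\step{IV}{The list.}

On every line of $\p^r$, the bundle $\E$ is a sum of $c+1$ line bundles of positive degree, and its total degree is $c+1+k$. So Proposition~\ref{bundle} applies to $\G=\E(-1)$. Let $A$ be the tautological class of $X=\p(\G)$, and let $B=f^*\O(1)$. By linear normality, $X$ is embedded by the complete system $|H|=|A+B|$.

If $\G$ is trivial, then $X=\p^r\times\p^c$ and $H=\O(1,1)$. This is (iv).

If $\G=\O(1)\oplus\O^{\oplus c}$, then $\E=\O(2)\oplus\O(1)^{\oplus(n-r)}$. The system $|A|$ presents $X$ as the blow-up of $\p^n$ along a linear $\p^s$, with $s=c-1$, and $f$ is the projection from $\p^s$. If $E$ is the exceptional divisor, then $B=A-E$ and $H=2A-E$. So $|H|$ consists of the quadrics through $\p^s$, that is, of the hyperplanes containing $\langle\nu_2(\p^s)\rangle$. This is (ii).

If $\G$ is given by \eqref{euler}, then $X$ is a divisor of type $(1,1)$ in $\p^r\times\p^{c+1}$, and $H=\O(1,1)|_X$. Here $r\geq2$ and $c+1\geq2$. Twisting \eqref{euler} by $\O(1)$ gives $h^0(H)=(r+1)(c+2)-1$. This is (iii).
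\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{cor}}]
If $\rho(X)=1$, then $X$ is Fano by Step I, and so $b_2=\rho(X)=1$. Otherwise $X$ is a projective bundle over $\p^r$, so it is rational and $b_2=2$. The classes $A$ and $B$ are globally generated, so $-K_X=H+cA+(r-k)B$ is ample.
\end{proof}

The numerical hypotheses of Theorem~\ref{scroll} would not suffice for the classification. They hold for the Segre product of a projective space and a smooth quadric of dimension at least three, which is not conic-connected. In the proof above, this example is excluded by \eqref{KZ}.

\end{document}
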